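\documentclass{amsart}
\usepackage{amssymb, amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\H}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Kirchhoff--Pohozaev wave equation]{A short proof of existence and equicontinuity\\for the Kirchhoff--Pohozaev wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos, Killip, and Vi\c{s}an proved that the Kirchhoff--Pohozaev wave equation propagates boundedness and equicontinuity in $\H^s$ for all $s\geq 1$. They deduced global well-posedness for $s\geq\frac32$ and global existence for $s=1$. We give a short, self-contained proof of these results. Each weighted energy has an exactly conserved modification, in which the correction is a square integrated against the divided difference of the weight. This lets us treat all regularities at once. We also give a brief proof that their conserved quantities Poisson commute.
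\end{abstract}

\maketitle

\section{Introduction}

In Kirchhoff's model of a vibrating string, the wave speed depends on the total elongation of the string. Pohozaev \cite{Pohozaev} found a form of this dependence for which there is a conservation law of higher order than the energy. After rescaling, and with $-\Delta$ replaced by a nonnegative selfadjoint operator $A$ on a real Hilbert space $X$, his equation is
\begin{equation}\label{KP}
\dot q=p,\qquad \dot p=-c^2Aq,\qquad c=\frac1{1+\sigma\la q,Aq\ra},\qquad \sigma=\pm1.
\end{equation}
Its Hamiltonian is $H=\frac12\|p\|^2+\frac12c\la q,Aq\ra$, and its solutions are measured in the norms
\begin{equation}\label{norm}
\|(q,p)\|_{\H^s}^2=\la p,(1+A)^{s-1}p\ra+\la q,A(1+A)^{s-1}q\ra .
\end{equation}
Following \cite{CKV}, we call the model \emph{unconfined} if $\sigma=1$ and \emph{strongly confined} if $\sigma=-1$. In the second case, all data and solutions are required to satisfy $\la q,Aq\ra<1$.

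Boiti and Manfrin \cite{BM} showed that Pohozaev's conservation law is the first of an infinite sequence. Campos, Killip, and Vi\c{s}an \cite{CKV} then found a generating function for such laws and used it to study the Cauchy problem down to the energy space. The four theorems below are theirs, and our purpose is to prove them more simply. The first concerns the generating function; see also \cite{BHMP}.

\begin{theorem}\label{T:1}
Let $\sigma=\pm1$ and $R_z=(1+zA)^{-1}$. For each $z\geq0$,
\[
I(z)=\la p,R_zp\ra+c\la q,AR_zq\ra-\sigma z\bigl[\la q,AR_zq\ra\la p,AR_zp\ra-\la p,AR_zq\ra^2\bigr]
\]
is constant along smooth solutions of \eqref{KP}. Furthermore, $\{I(z),I(w)\}=0$ on $\H^\infty$ for all $z,w\geq0$.
\end{theorem}

The central result says that the flow cannot carry a fixed amount of the $\H^s$ norm to arbitrarily high frequencies in bounded time. Write $P_{\geq\kappa}=\chi_{[\kappa^2,\infty)}(A)$. A bounded set $\Omega\subset\H^s$ is called \emph{equicontinuous} if $\|(P_{\geq\kappa}q,P_{\geq\kappa}p)\|_{\H^s}\to0$ as $\kappa\to\infty$, uniformly on $\Omega$.

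\begin{theorem}\label{T:2}
Let $\sigma=\pm1$, $s\geq1$, and $T>0$. Suppose that $\Omega\subset\H^\infty$ is bounded and equicontinuous in $\H^s$ and that $\sup_\Omega H<\infty$. Then the states reached at times $|t|\leq T$ by smooth solutions starting in $\Omega$ form a bounded and equicontinuous subset of $\H^s$.
\end{theorem}

It has two consequences for the Cauchy problem.

\begin{theorem}\label{T:3}
For $\sigma=\pm1$ and $\frac32\leq s\leq\infty$, equation \eqref{KP} is globally well-posed in $\H^s$.
\end{theorem}

\begin{theorem}\label{T:4}
For $\sigma=\pm1$, every datum in $\H^1$ gives rise to at least one solution of \eqref{KP} in $C(\R;\H^1)$.
\end{theorem}

Local well-posedness for $s\geq\frac32$ goes back to \cite{AG,AP}, and Panizzi \cite{Panizzi} obtained global solutions of the strongly confined model for $s>\frac32$.

The proof of Theorem~\ref{T:2} in \cite{CKV} is divided according to the value of $s$. It uses $I(0)-I(z)$ when $s=1$ and integrates this quantity in $z$ when $1<s<2$. For $s\geq2$, the unconfined model is handled through the Taylor coefficients and Taylor remainders of $I(z)$, with a further integration if $s$ is not an integer. The strongly confined model is handled in that range by a separate Gronwall argument.

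We start instead from the norm to be controlled. Given a weight $f$, we show in a few lines that
\[
E_f=\la p,f(A)p\ra+c\la q,Af(A)q\ra+\sigma Q_f
\]
is conserved, where $Q_f$ is the integral of a square against the kernel $\lambda\mu\frac{f(\lambda)-f(\mu)}{\lambda-\mu}$. One elementary bound on this kernel covers all increasing weights with bounded logarithmic slope. No generating function has to be expanded or integrated, and there are no cases in $s$. For the strongly confined model, the argument gives Theorem~\ref{T:2} with $T=\infty$ for every $s\geq1$, which \cite{CKV} obtains for $s<2$.

The closest antecedent of $E_f$ is in the work of Bambusi, Haus, Marrocco, and Procesi on tori. In \cite[Theorem~1.2]{BHMP} they attach conserved quantities $\mathcal I^{(1)}_\nu$ and $\mathcal I^{(2)}_\nu$ to each eigenvalue $\nu$. These resemble Uhlenbeck's integrals for the Neumann system; see \cite{Moser}. Formally, $E_f=\sum_\nu[f(\nu)\mathcal I^{(1)}_\nu+\nu^2f'(\nu)\mathcal I^{(2)}_\nu]$. When $f$ is an integer power, both this formula and the expression of $Q_f$ as a sum of squares appear in \cite{BHMP}, where the latter is used to bound integer Sobolev norms. What we add is a direct proof of conservation for general $f$ and $A$, together with estimates that are uniform in $f$. The uniformity is what yields equicontinuity. We retain from \cite{CKV} two short arguments at the level of $\H^1$ and the standard uniqueness estimate. Each is identified and proved where it occurs.

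Poisson commutativity is proved in \cite{CKV} by expanding the bracket term by term, in \cite{BHMP} through a graded Poisson algebra, and in \cite{Lax} through a Lax pair. Here it comes from the symmetry of a single inner product.

\subsection*{Organization of the paper}
Section~\ref{S:2} fixes notation and solves the equation for data of bounded frequency. Section~\ref{S:3} introduces $E_f$ and proves Theorem~\ref{T:1}. Theorem~\ref{T:2} is proved in Section~\ref{S:4}, which does not use Poisson commutativity. In Section~\ref{S:5}, one compactness statement leads to both Theorem~\ref{T:3} and Theorem~\ref{T:4}. We assume only the spectral theorem, the Arzel\`a--Ascoli theorem, and basic facts about ordinary differential equations.

\section{Notation and Preliminaries}\label{S:2}

We write $P_{<\kappa}=1-P_{\geq\kappa}$ and $\la t\ra=(1+t^2)^{1/2}$. Let $H^s$ be the scale of Hilbert spaces with norms $\|(1+A)^{s/2}\phi\|$. For $s\geq1$, the space $\H^s$ consists of the pairs $(q,p)\in H^s\times H^{s-1}$ and is topologized by \eqref{norm}. We give $\H^\infty=\bigcap_s\H^s$ the topology defined by all these norms. The Poisson bracket is $\{F,G\}=\la\partial_qF,\partial_pG\ra-\la\partial_pF,\partial_qG\ra$.

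An \emph{$\H^s$ solution} is a continuous curve in $\H^s$, defined on an interval containing $0$, that satisfies
\begin{equation}\label{integral}
q(t)=q(0)+\int_0^tp\,d\tau\qtq{and}p(t)=p(0)-\int_0^tc^2Aq\,d\tau
\end{equation}
in $H^{s-1}$ and $H^{s-2}$, respectively. It is \emph{smooth} if this holds for every $s$.

Differentiation shows that smooth solutions conserve $H$. Since
\begin{equation}\label{energy}
2H=\|p\|^2+c\la q,Aq\ra=\|p\|^2+\sigma(1-c),
\end{equation}
we have, for both signs,
\begin{equation}\label{basic}
\|p\|^2\leq2H\qtq{and}0<c\leq1+2H.
\end{equation}

\begin{lemma}\label{L:ODE}
If $q_0$ and $p_0$ lie in the range of some $P_{<\kappa}$, then \eqref{KP} has a global smooth solution with data $(q_0,p_0)$.
\end{lemma}

\begin{proof}
The operator $A$ is bounded on $Y=P_{<\kappa}X$. The vector field in \eqref{KP} is therefore Lipschitz on each bounded subset of $Y\times Y$ on which $c$ is bounded. By \eqref{basic}, the local solution stays in such a set on bounded time intervals, so it is global.
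\end{proof}

For a function $f$ on $[0,\infty)$, we put
\[
N_f=\la p,f(A)p\ra+\la q,Af(A)q\ra,
\]
and we write $N_f(t)$ for its value along a solution. In particular, $N_1=\|(q,p)\|_{\H^1}^2$.

\begin{definition}
Let $m\geq1$ be an integer. A \emph{weight of order $m$} is a function $f\in C^1([0,\infty))$ such that $0\leq\lambda f'(\lambda)\leq mf(\lambda)$ for all $\lambda$.
\end{definition}

Such an $f$ is nonnegative and nondecreasing, while $f(\lambda)/\lambda^m$ is nonincreasing. We will use
\[
f_s(\lambda)=(1+\lambda)^{s-1}\qtq{and}g_z(\lambda)=\frac{z\lambda}{1+z\lambda},\quad z>0.
\]
If $1\leq s\leq m$, then $f_s$, $g_z$, and $f_sg_z$ are all weights of order $m$. We have $N_{f_s}=\|(q,p)\|^2_{\H^s}$ and
$\frac12\chi_{[1/z,\infty)}\leq g_z\leq z\kappa^2+\chi_{[\kappa^2,\infty)}$. Hence, for bounded $\Omega\subset\H^s$,
\begin{equation}\label{criterion}
\Omega\text{ is equicontinuous in }\H^s\iff\lim_{z\to0}\,\sup_\Omega N_{f_sg_z}=0.
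\end{equation}

\section{Conservation laws}\label{S:3}

Each trajectory lies in a separable subspace that reduces $A$. When studying one, we may therefore assume that $X$ is the real $L^2$ space of a $\sigma$-finite measure $d\xi$ and that $A$ is multiplication by a function $\lambda(\xi)\geq0$. In double integrals, we abbreviate $\lambda=\lambda(\xi)$ and $\mu=\lambda(\eta)$.

Let $f\in C^1([0,\infty))$ have polynomially bounded derivative, as every weight does. Define
\[
W=q(\xi)p(\eta)-p(\xi)q(\eta),\quad
K_f=\lambda\mu\,\frac{f(\lambda)-f(\mu)}{\lambda-\mu},\quad
Q_f=\frac12\iint K_fW^2\,d\xi\,d\eta,
\]
where the quotient means $f'(\lambda)$ if $\lambda=\mu$.

\begin{proposition}\label{P:E}
Smooth solutions of \eqref{KP} conserve
\[
E_f=\la p,f(A)p\ra+c\la q,Af(A)q\ra+\sigma Q_f.
\]
\end{proposition}

\begin{proof}
The map $t\mapsto W$ is $C^1$ into $L^2$ with any polynomial weight in $\lambda$ and $\mu$. By \eqref{KP}, $\dot W=c^2(\lambda-\mu)q(\xi)q(\eta)$. The factor $\lambda-\mu$ cancels the denominator of $K_f$, and so
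\begin{align*}
\dot Q_f&=c^2\iint\lambda\mu\,[f(\lambda)-f(\mu)]\,q(\xi)q(\eta)\,W\,d\xi\,d\eta\\
&=2c^2\bigl[\la q,Af(A)q\ra\la p,Aq\ra-\la p,Af(A)q\ra\la q,Aq\ra\bigr].
\end{align*}
The other two terms of $E_f$ have total derivative
\[
2(c-c^2)\la p,Af(A)q\ra+\dot c\,\la q,Af(A)q\ra.
\]
This equals $-\sigma\dot Q_f$, because $c-c^2=\sigma c^2\la q,Aq\ra$ and $\dot c=-2\sigma c^2\la p,Aq\ra$.
\end{proof}

For $f=g_z$, the kernel factors as $z\cdot\frac{\lambda}{1+z\lambda}\cdot\frac{\mu}{1+z\mu}$. Consequently,
\begin{equation}\label{Qg}
Q_{g_z}=z\bigl[\la q,AR_zq\ra\la p,AR_zp\ra-\la p,AR_zq\ra^2\bigr]\leq\la q,Aq\ra\la p,g_z(A)p\ra.
\end{equation}

To prove commutativity, we write $I(z)$ in terms of a $2\times2$ determinant, as in \cite{BHMP,Lax}, and then treat the energy as a constant. The latter device is known as coupling-constant metamorphosis \cite{HGDR}.

\begin{proof}[Proof of Theorem~\ref{T:1}]
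As $R_z=1-g_z(A)$, the identity in \eqref{Qg} shows that $I(z)=E_{1-g_z}$. Thus $I(z)$ is conserved. The computation in Proposition~\ref{P:E} involves only one instant of time, so it also shows that $\{I(z),H\}=0$ throughout $\H^\infty$.

Let $h=\sigma-2H$, which equals $\sigma c-\|p\|^2$ by \eqref{energy}, and set
\[
a_z=\sigma+\la q,AR_zq\ra,\quad b_z=\la p,AR_zq\ra,\quad d_z=h+\la p,R_zp\ra,\quad J_z=a_zd_z+zb_z^2.
\]
Since $d_z=\sigma c-z\la p,AR_zp\ra$, we have $I(z)=\sigma J_z-h$. With $h$ held fixed, the gradients of $J_z$ in $q$ and $p$ are
\[
U_z=2AR_z(d_zq+zb_zp)\qtq{and}V_z=2R_z(a_zp+zb_zAq).
\]
The full gradient of $I(z)$ differs from $\sigma(U_z,V_z)$ by a scalar multiple of the gradient of $H$. As $H$ commutes with $I(z)$, with $I(w)$, and with itself, it follows that
\[
\{I(z),I(w)\}=\la U_z,V_w\ra-\la U_w,V_z\ra.
\]
Using $(w-z)AR_zR_w=R_z-R_w=wAR_w-zAR_z$, we find
\begin{align*}
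\tfrac{w-z}4\la U_z,V_w\ra
&=d_za_w(wb_w-zb_z)+wd_zb_w(a_z-a_w)\\
&\quad+zb_za_w(d_z-d_w)+zwb_zb_w(b_z-b_w)\\
&=wb_wJ_z-zb_zJ_w.
\end{align*}
The last expression is antisymmetric in $z$ and $w$. Hence $\la U_z,V_w\ra$ is symmetric, and the bracket vanishes.
\end{proof}

\section{Weighted bounds and equicontinuity}\label{S:4}

Throughout this section, $\Omega\subset\H^\infty$ is bounded and equicontinuous in $\H^1$, and $M:=1+2\sup_\Omega H$ is finite. We fix an integer $m\geq1$. The constants $C$ and $\Lambda$ depend only on $\Omega$ and $m$, and never on the weight. Estimates on solutions hold for as long as the solution exists.

\begin{lemma}\label{L:Q}
If $f$ is a weight of order $m$, then $0\leq Q_f\leq mN_1N_f$ on $\H^\infty$.
\end{lemma}

\begin{proof}
The kernel $K_f$ is nonnegative and symmetric, and it vanishes when $\lambda\mu=0$. Thus
\begin{equation}\label{half}
0\leq Q_f\leq\iint_{0<\mu\leq\lambda}K_fW^2\,d\xi\,d\eta.
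\end{equation}
On this region, put $\theta=\mu/\lambda$. Since $f(\mu)\geq\theta^mf(\lambda)$, we have
\begin{equation}\label{kernel}
K_f\leq\mu f(\lambda)\,\frac{1-\theta^m}{1-\theta}\leq\mu f(\lambda)\bigl[1+(m-1)\theta\bigr],
\end{equation}
the case $\theta=1$ following by continuity. Let $x=A^{1/2}q$ and $e=x^2+p^2$, so that $N_f=\int f(\lambda)e\,d\xi$. By Cauchy--Schwarz,
\begin{equation}\label{W}
\mu W^2=\bigl[\sqrt\theta\,x(\xi)p(\eta)-p(\xi)x(\eta)\bigr]^2\leq e(\xi)e(\eta).
\end{equation}
Hence $K_fW^2\leq mf(\lambda)e(\xi)e(\eta)$, which we insert into \eqref{half}.
\end{proof}

This lemma is all that the unconfined model requires.

\begin{theorem}[Weighted bounds, unconfined case]\label{T:plus}
Let $\sigma=1$. For every weight $f$ of order $m$, smooth solutions starting in $\Omega$ satisfy
\[
\la p(t),f(A)p(t)\ra+\la t\ra^{-2}\la q(t),Af(A)q(t)\ra\leq CN_f(0).
\]
\end{theorem}

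\begin{proof}
As $c\leq1$, Proposition~\ref{P:E} and Lemma~\ref{L:Q} show that at every time,
\begin{equation}\label{plus}
\la p,f(A)p\ra+c\la q,Af(A)q\ra\leq E_f\leq\bigl[1+mN_1(0)\bigr]N_f(0).
\end{equation}
It remains to show that $1/c\leq C\la t\ra^2$, for which we argue as in \cite[Theorem~4.2]{CKV}. Apply \eqref{plus} to the weight $g_z$. By \eqref{criterion}, we may fix $z>0$ so that the right side is at most $\frac12$ for all data in $\Omega$. Then
\[
\la q,Aq\ra-\la q,AR_zq\ra=\la q,Ag_z(A)q\ra\leq\tfrac12\bigl[1+\la q,Aq\ra\bigr].
\]
Rearranging, and using $AR_z\leq1/z$ and $\|\dot q\|^2\leq M$, we obtain
\[
\la q(t),Aq(t)\ra\leq1+2\|(AR_z)^{\frac12}q(t)\|^2\leq1+2\Bigl[\|A^{\frac12}q(0)\|+\sqrt{M/z}\,|t|\Bigr]^2.\qedhere
\]
\end{proof}

\subsection{The strongly confined model}
Now $Q_f$ enters $E_f$ with a negative sign. We will see that its main part is $\la q,Aq\ra\la p,f(A)p\ra$, which can be absorbed because $\la q,Aq\ra<1$. The same kernel bound controls the remainder
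\[
D_f=Q_f-\la q,Aq\ra\la p,f(A)p\ra.
\]

\begin{lemma}\label{L:D}
If $f$ is a weight of order $m$ and $z>0$, then
\[
D_f\leq m\sqrt{2N_1N_{g_z}}\,N_f+mN_1^2f(1/z)\qtq{on}\H^\infty.
\]
\end{lemma}

\begin{proof}
Expanding the square in \eqref{W} gives $\mu W^2\leq p(\xi)^2x(\eta)^2+\sqrt\theta\,e(\xi)e(\eta)$. We use this for the term $1$ in \eqref{kernel}, and \eqref{W} itself for the term $(m-1)\theta$. Then \eqref{half} yields
\[
D_f\leq m\iint_{0<\mu\leq\lambda}\sqrt\theta\,f(\lambda)\,e(\xi)e(\eta)\,d\xi\,d\eta.
\]
Where $\lambda\leq1/z$, we have $\sqrt\theta f(\lambda)\leq f(1/z)$. Elsewhere, $\theta\leq\min\{1,z\mu\}\leq2g_z(\mu)$, and we apply Cauchy--Schwarz in $\eta$.
\end{proof}

\begin{theorem}[Weighted bounds, strongly confined case]\label{T:minus}
Let $\sigma=-1$. For every weight $f$ of order $m$, smooth solutions starting in $\Omega$ satisfy
\[
N_f(t)\leq C\bigl[N_f(0)+f(\Lambda)\bigr].
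\]
\end{theorem}

\begin{proof}
By \eqref{energy}, $1\leq c\leq M$ and $N_1\leq M$ at all times. Since $Q_f\geq0$, we have $E_f\leq MN_f(0)$. On the other hand,
\[
E_f+D_f=c^{-1}\la p,f(A)p\ra+c\la q,Af(A)q\ra\geq M^{-1}N_f.
\]
Therefore
\begin{equation}\label{minus}
N_f(t)\leq M^2N_f(0)+MD_f(t).
\end{equation}
By \eqref{Qg}, $D_{g_z}\leq0$. Thus $N_{g_z}(t)\leq M^2N_{g_z}(0)$, which is the $\H^1$ estimate underlying \cite[Theorem~4.4]{CKV}. In view of \eqref{criterion}, we may now fix $z>0$ so that $mM\sqrt{2N_1N_{g_z}}\leq\frac12$ at all times and for all data in $\Omega$. Inserting Lemma~\ref{L:D} into \eqref{minus}, we conclude that
\[
N_f(t)\leq2M^2N_f(0)+2mM^3f(1/z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
The set $\Omega$ is in particular bounded and equicontinuous in $\H^1$. Take $m\geq s$. For either sign and every weight of order $m$, we have shown that
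\[
\sup_{|t|\leq T}N_f(t)\leq C\la T\ra^2\bigl[N_f(0)+f(\Lambda)\bigr].
\]
The choice $f=f_s$ gives boundedness. For $f=f_sg_z$, the right side tends to zero as $z\to0$, uniformly on $\Omega$, by \eqref{criterion} and because $g_z(\Lambda)\to0$. A second use of \eqref{criterion} gives equicontinuity. When $\sigma=-1$, the factor $\la T\ra^2$ is not needed, so we may even take $T=\infty$.
\end{proof}

\section{Existence and global well-posedness}\label{S:5}

Theorem~\ref{T:2} controls the high frequencies. Once the speed is regarded as given, the low frequencies solve a linear ordinary differential equation. Together, these facts give compactness at every regularity.

\begin{proposition}\label{P:compact}
Let $1\leq s<\infty$, and let $(q_n,p_n)$ be global smooth solutions whose data converge in $\H^s$ to a datum $(q_0,p_0)\in\H^s$. Then a subsequence converges in $\H^s$, locally uniformly in time, to a global $\H^s$ solution with data $(q_0,p_0)$.
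\end{proposition}

\begin{proof}
Because the data converge, they satisfy the hypotheses of Theorem~\ref{T:2}. By \eqref{basic}, the speeds obey $0<c_n(t)\leq M$ for some $M$. For $\omega\geq0$, let $\Phi_n(t,\omega)$ be the $2\times2$ matrix solving
\[
\partial_t\Phi_n=\omega\begin{pmatrix}0&1\\-c_n(t)^2&0\end{pmatrix}\Phi_n,\qquad\Phi_n(0,\omega)=\mathrm{Id}.
\]
By uniqueness for linear equations with bounded coefficients, $u_n=(A^{1/2}q_n,p_n)$ satisfies
\[
P_{<\kappa}u_n(t)=\Phi_n(t,A^{\frac12})P_{<\kappa}u_n(0).
\]
Gronwall's inequality bounds $\Phi_n$, $\partial_t\Phi_n$, and $\partial_\omega\Phi_n$ on compact subsets of $\R\times[0,\infty)$, uniformly in $n$. By Arzel\`a--Ascoli, a subsequence of $\Phi_n$ converges locally uniformly. Along it, $P_{<\kappa}u_n$ is Cauchy in $C([-T,T];H^{s-1}\times H^{s-1})$ for all $\kappa$ and $T$. Theorem~\ref{T:2} makes $P_{\geq\kappa}u_n$ uniformly small in this space when $\kappa$ is large. Hence $u_n$ itself converges, say to $(x,p)$.

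Define $q(t)=q_0+\int_0^tp\,d\tau$. Applying $A^{1/2}$ to the first equation in \eqref{integral} for $q_n$ and passing to the limit, we get $x=A^{1/2}q$. Moreover, $1+\sigma\la q,Aq\ra$ is the locally uniform limit of $1/c_n\geq1/M$. So the speeds converge to the speed of $q$, and we may pass to the limit in the second equation as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:4}]
Lemma~\ref{L:ODE} provides global smooth solutions with data $(P_{<n}q_0,P_{<n}p_0)$. Apply Proposition~\ref{P:compact} to them with $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
It suffices to treat finite $s$. Global existence follows exactly as in the preceding proof.

For uniqueness, we use the usual energy estimate at one derivative below $\H^{3/2}$; compare \cite[Lemma~5.2]{CKV}. Let $(q,p)$ and $(\tilde q,\tilde p)$ be $\H^{3/2}$ solutions on a compact interval, with the same data and with speeds $c$ and $\tilde c$. Both speeds are continuous and positive. Inserting $P_{<\kappa}$ and letting $\kappa\to\infty$ shows that $\frac d{dt}\la q,Aq\ra=2\la A^{1/4}p,A^{3/4}q\ra$, so $c$ is $C^1$. The difference $v=q-\tilde q$ solves $\ddot v+c^2Av=(\tilde c^2-c^2)A\tilde q$. Therefore
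\[
F=\|\dot v\|_{H^{-1/2}}^2+c^2\|A^{\frac12}v\|_{H^{-1/2}}^2
\]
satisfies
\[
\dot F=2c\dot c\,\|A^{\frac12}v\|_{H^{-1/2}}^2+2(\tilde c^2-c^2)\la\dot v,A\tilde q\ra_{H^{-1/2}}.
\]
Here $A\tilde q$ is bounded in $H^{-1/2}$. As $A^{1/2}(q+\tilde q)$ is bounded in $H^{1/2}$, we also have
\[
|\tilde c^2-c^2|\lesssim|\la A^{\frac12}v,A^{\frac12}(q+\tilde q)\ra|\lesssim F^{\frac12}.
\]
Thus $|\dot F|\lesssim F$. Since $F(0)=0$, it follows that $F\equiv0$, and so $v\equiv0$.

For continuous dependence, consider a sequence of global $\H^s$ solutions whose data converge in $\H^s$ to $(q_0,p_0)$. By uniqueness and our construction, the $n$th of them is within $1/n$ of a global smooth solution in $C([-n,n];\H^s)$. By Proposition~\ref{P:compact}, every subsequence of these smooth solutions has a further subsequence converging to the unique solution with data $(q_0,p_0)$. Hence the original sequence converges to that solution in $\H^s$, locally uniformly in time.
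\end{proof}

\begin{thebibliography}{10}

\bibitem{AG} A.~Arosio and S.~Garavaldi,
\emph{On the mildly degenerate Kirchhoff string.}
Math. Methods Appl. Sci. \textbf{14} (1991), 177--195.

\bibitem{AP} A.~Arosio and S.~Panizzi,
\emph{On the well-posedness of the Kirchhoff string.}
Trans. Amer. Math. Soc. \textbf{348} (1996), 305--330.

\bibitem{BHMP} D.~Bambusi, E.~Haus, S.~Marrocco, and M.~Procesi,
\emph{On the integrability of the Kirchhoff--Pohozaev equation on tori and the classification of its solutions.}
Preprint arXiv:2609.01891.

\bibitem{Lax} D.~Bambusi, E.~Haus, S.~Marrocco, and M.~Procesi,
\emph{Lax pair for the Kirchhoff--Pohozaev equation.}
Preprint arXiv:2610.34522.

\bibitem{BM} C.~Boiti and R.~Manfrin,
\emph{A Kirchhoff equation with infinite conservation laws.}
Preprint arXiv:2601.03095.

\bibitem{CKV} L.~Campos, R.~Killip, and M.~Vi\c{s}an,
\emph{Existence and equicontinuity of solutions to the Kirchhoff--Pohozaev wave equation.}
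Preprint arXiv:2608.25047.

\bibitem{HGDR} J.~Hietarinta, B.~Grammaticos, B.~Dorizzi, and A.~Ramani,
\emph{Coupling-constant metamorphosis and duality between integrable Hamiltonian systems.}
Phys. Rev. Lett. \textbf{53} (1984), 1707--1710.

\bibitem{Moser} J.~Moser,
\emph{Geometry of quadrics and spectral theory.}
In The Chern Symposium 1979, Springer, New York, 1980, 147--188.

\bibitem{Panizzi} S.~Panizzi,
\emph{Low regularity global solutions for nonlinear evolution equations of Kirchhoff type.}
J. Math. Anal. Appl. \textbf{332} (2007), 1195--1215.

\bibitem{Pohozaev} S.~I.~Pohozaev,
\emph{The Kirchhoff quasilinear hyperbolic equation.}
Differ. Uravn. \textbf{21} (1985), 101--108.

\end{thebibliography}

\end{document}
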